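\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem*{question}{Question}
\newtheorem{mtema}{{\sc Theorem}}
\renewcommand{\themtema}{\Alph{mtema}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Diff}{\operatorname{Diff}}

\title{Renormalization near three-dimensional homoclinic tangencies: Persistence of 2-D strange attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a smooth three-dimensional diffeomorphism have a generalized homoclinic tangency of a dissipative saddle with two-dimensional unstable manifold, or any homoclinic tangency of a saddle-focus of this kind. We prove that it is a $C^\infty$ limit of open sets of diffeomorphisms having strange attractors with two positive Lyapunov exponents and SRB measures. In a residual set of families such attractors occur for open sets of parameters accumulating on the bifurcation value, and infinitely many of them coexist for a residual subset of these parameters. The proof rests on a description of all the planar maps that arise as limit return maps.

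2020 AMS Classification: Primary: 37C70, 37D45, 37G25; Secondary: 37D25, 37D30. Key words and phrases: Homoclinic tangency, renormalization, strange attractor, SRB measure.
\end{abstract}

\section{Introduction}

The theory of strange attractors in homoclinic bifurcations, which starts with Benedicks and Carleson \cite{BC} and Mora and Viana \cite{MV} (see also \cite{Co}, \cite{Vi1}), deals with attractors that expand a single direction. Here we show that homoclinic bifurcations in dimension three also create attractors that expand two directions, and do so for open sets of diffeomorphisms. Throughout, $M$ is a closed three-manifold and $\Diff(M)$ is the space of its $C^\infty$ diffeomorphisms, with the $C^\infty$ topology.

\begin{definition}\label{defatt}
A compact, invariant and transitive set $\mathcal A$ of $f$ is an \textbf{attractor} if the set of points whose forward orbits approach $\mathcal A$ has nonempty interior. It is a \textbf{2-D strange attractor} if some $z\in\mathcal A$ has a dense forward orbit in $\mathcal A$, has two positive Lyapunov exponents, and satisfies $\|Df^n(z)\|\ge e^{cn}$ for some $c>0$ and all $n\ge0$. We say that $\mathcal A$ is \textbf{of SRB type} if it is the support of an ergodic measure with two positive exponents and one negative exponent whose conditional measures on unstable manifolds are absolutely continuous.
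\end{definition}

Let $O$ be a periodic point of $f$, of period $\tau$, whose multipliers satisfy
\begin{equation}\label{mult}
|\lambda|<1<|\lambda_1|\le|\lambda_2|,\qquad |\lambda\lambda_1\lambda_2|<1 .
\end{equation}
The stable manifold $W^s$ of its orbit has dimension one, and the unstable manifold $W^u$ has dimension two. If $|\lambda_1|<|\lambda_2|$, the eigenspace of $\lambda_2$ extends to a continuous invariant line field $E^{uu}$ tangent to $W^u$. Likewise, the sum of the eigenspaces of $\lambda$ and $\lambda_1$ extends to a continuous invariant plane field $E^{cs}$ along $W^s$.

\begin{definition}\label{defgen}
We say that $f$ has a \textbf{generalized homoclinic tangency} if, for some periodic point satisfying \eqref{mult}, the manifolds $W^s$ and $W^u$ are tangent at a point $p$ and one of the following holds:
\begin{itemize}
\item[(I)] $|\lambda_1|<|\lambda_2|$ and $T_pW^s=E^{uu}(p)$;
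\item[(II)] $|\lambda_1|<|\lambda_2|$ and $T_pW^u=E^{cs}(p)$;
\item[(F)] $\lambda_1$ and $\lambda_2$ are not real, that is, $O$ is a saddle-focus.
\end{itemize}
\end{definition}

The first two cases have codimension two and were introduced by Tatjer \cite{Ta}. It is convenient to include the third, which has codimension one. For the remaining generic tangencies of such a saddle, the orbits that stay near the homoclinic orbit lie on a normally repelling surface (see \cite{GST}), so no attractor is born there.

Tatjer showed that the return maps of a generic two-parameter unfolding converge, after rescaling, to the planar family
\begin{equation*}
T_{a,b}(x,y)=(a+y^2,\,x+by).
\end{equation*}
Pumari\~no and Tatjer proved that $T_{-4,-2}$ has a 2-D strange attractor \cite{PT1}, and found numerical evidence for many other parameters \cite{PT2}. This led to the following question, which is the motivation of \cite{PRTV}, \cite{PRV} and \cite{MPRV}.

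\begin{question}
Does a generic unfolding of a generalized homoclinic tangency display 2-D strange attractors for a set of parameters of positive Lebesgue measure?
\end{question}

Those three papers study piecewise linear models of $T_{a,b}$, the Expanding Baker Maps. In particular, Pumari\~no, Rodr\'{\i}guez and Vigil \cite{PRV} prove that arbitrarily many 2-D strange attractors coexist for intervals of parameters of these models. The models are neither smooth nor invertible, and the results do not pass to the diffeomorphisms. For the diffeomorphisms themselves, sinks, invariant circles and blenders are known to appear \cite{Ta}, \cite{GST}, \cite{LLST}. Open sets of diffeomorphisms with two positive exponents do exist, for instance on tori \cite{SW}, \cite{ABV}, and in Viana's five-dimensional example \cite{Vi2}, whose SRB measures were obtained in \cite{BB}. These constructions are not tied to a homoclinic bifurcation. As far as we know, not even one 2-D strange attractor has been proved to arise from the tangencies of Definition \ref{defgen}.

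We answer the question affirmatively, with genericity understood in the sense of Baire. The first step is to find all the planar limits of return maps.

\begin{definition}
Let $Q\subset\R^3$ be a compact domain. A smooth map $F:Q\to\R^3$ is a \textbf{limit return map} of $f$ if there are diffeomorphisms $f_i\to f$, integers $N_i\ge1$ and embeddings $\Psi_i:\R^3\to M$ such that $\Psi_i^{-1}\circ f_i^{N_i}\circ\Psi_i$ is defined on $Q$ and converges to $F$ in the $C^\infty$ topology.
\end{definition}

Let $D\subset\R^2$ be a closed disc centered at the origin, and let $\pr:\R^2\times\R\to\R^2$ be the projection.

\begin{mtema}\label{tmaa}
Let $f$ have a generalized homoclinic tangency and let $G:D\to\R^2$ be smooth. The map $(y,z)\mapsto(G(y),0)$ on $D\times[-1,1]$ is a limit return map of $f$ if and only if $G$ is a $C^\infty$ limit of maps $\pr\circ E$, where $E:D\to\R^3$ is an embedding.
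\end{mtema}

Thus the only restriction on $G$ is the one imposed by the injectivity of the return maps. The closest results are those of Mints \cite{Mi} and of Mints and Turaev \cite{MT}. They obtain every planar map near tangencies of bi-foci, which exist only in dimension at least four. In dimension three, \cite{MT} gives maps of an interval.

Denote by $\mathcal U_n$ the interior, for the $C^2$ topology on $\Diff(M)$, of the set of diffeomorphisms having at least $n$ pairwise disjoint 2-D strange attractors of SRB type. Our main results are the following two.

\begin{mtema}\label{tmab}
Let $f\in\Diff(M)$ have a generalized homoclinic tangency. Then:
\begin{itemize}
\item[i)] For every $n$, the diffeomorphism $f$ belongs to the $C^\infty$ closure of $\mathcal U_n$. The $n$ attractors can be placed in any given neighborhood of the closure of the orbit of tangency.
\item[ii)] The diffeomorphism $f$ belongs to the closure of an open set $\mathcal N\subset\Diff(M)$ in which every $\mathcal U_n\cap\mathcal N$ is dense. Hence a residual subset of $\mathcal N$ consists of diffeomorphisms with infinitely many 2-D strange attractors of SRB type.
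\end{itemize}
\end{mtema}

\begin{mtema}\label{tmac}
In the space of $C^\infty$ families $\{f_a\}$ of diffeomorphisms of $M$, parametrized by a closed ball of any given dimension, there is a residual set of families with the following property. Whenever $f_{a_0}$ has a generalized homoclinic tangency, $a_0$ lies in the closure of an open set of parameters $\mathcal P$ such that:
\begin{itemize}
\item[i)] For every $n$, the map $f_a$ has at least $n$ 2-D strange attractors of SRB type for all $a$ in an open and dense subset of $\mathcal P$. In particular, this happens for a set of positive Lebesgue measure in every neighborhood of $a_0$.
\item[ii)] For a residual subset of $\mathcal P$, the map $f_a$ has infinitely many such attractors.
\end{itemize}
\end{mtema}

A transverse unfolding of a tangency persists when the family is perturbed. So Theorem \ref{tmac} applies to generic two-parameter unfoldings of (I) and (II), and to generic one-parameter unfoldings of (F). It makes no claim about an individual family given in advance. The attractors we construct have large period and are not the ones observed numerically in \cite{PT2}.

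The difficulty in working with $T_{a,b}$ is its fold. Near a fold, an expanded direction of the diffeomorphism may be sent into the strongly contracted one. We avoid folds by making use of the third dimension. We follow orbits through many tangencies, with passage times near the saddle that grow geometrically. In suitable scales each passage is then a \emph{volume-preserving} three-dimensional H\'enon map, although the saddle is dissipative, and all the dissipation appears at the end as one projection. In this way we obtain limit return maps that are non-injective local diffeomorphisms of an annulus. We exhibit one of them whose perturbations have two positive exponents.

Several ingredients are borrowed. The idea of composing H\'enon maps along a chain of tangencies comes from Gonchenko, Turaev and Shilnikov \cite{GTS2} and Turaev \cite{Tu}. Three-dimensional H\'enon maps were derived near saddle-foci of Jacobian one in \cite{GMO}. The approximation by shears follows Anders\'en and Lempert \cite{AL}. The mechanism giving the second exponent is related to Katok's example \cite{Mil} and to \cite{SW}, and we estimate it along nearly horizontal curves as in \cite{Vi2}.

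Section \ref{secatt} constructs the map of the annulus and the attractors of its perturbations. Section \ref{secren} develops the renormalization and proves Theorem \ref{tmaa}. Theorems \ref{tmab} and \ref{tmac} are deduced in Section \ref{secfin}.

\section{An open set of 2-D strange attractors}\label{secatt}

\subsection{The map of the annulus}

Let $\T=\R/2\pi\mathbb Z$. We identify $\mathcal K=\T\times[-1,1]$ with a planar annulus by means of $(\theta,x)\mapsto(2+x)e^{i\theta}$. For an odd integer $d\ge3$, put
\begin{gather*}
b(\varphi,x)=\tanh\big(400(x-2\sin\varphi)\big),\qquad
\omega(\varphi)=\frac1{10}\Big(\cos^22\varphi+\frac1d\Big),\\
g(\varphi,x)=\frac12\cos\varphi+\omega(\varphi)\,b(\varphi,x).
\end{gather*}
On $\mathcal K$ we have $|g|<1$ and $g_x>0$, and the $C^2$ norm of $g$ is bounded independently of $d$. Let $\chi(x)=\arcsin(x/2)$. At $\varphi=\chi(x)$ we have $b_x=400$ and $\cos^22\varphi\ge1/4$, so that $\frac1{10}b_x\cos^22\varphi\ge10>e^2$. Hence there are constants $C_0>0$ and $\delta\in(0,1)$, independent of $d$, such that
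\begin{equation}\label{gx}
g_x\ge e^{-C_0}\cos^22\varphi\ \text{ on }\mathcal K,\qquad
g_x\ge e^2\ \text{ if }|\varphi-\chi(x)|\le\delta .
\end{equation}

Let $\varepsilon=1/(10(C_0+6))$. Fix a smooth orientation-preserving diffeomorphism $h$ of $\T$ such that $h'=1/\varepsilon$ on the arc $J=\T\setminus h^{-1}([-\delta,\delta])$. This arc has length less than $2\pi\varepsilon$. We define
\begin{equation}\label{defG}
G(\theta,x)=\big(d\varphi,\;g(\varphi,x)\big),\qquad\text{where }\ \varphi=h(\theta)+\chi(x).
\end{equation}
This is a local diffeomorphism of $\mathcal K$ into its interior. It is the composition of the diffeomorphism $S(\theta,x)=(h(\theta)+\chi(x),x)$ with a skew product. The role of $S$ is to send most of each horizontal circle to the place where the skew product expands the vertical direction at that height.

\begin{lemma}\label{lemrib}
Let $D$ be the disc of radius $3$. There is an embedding $E:D\to\R^3$ such that $\pr\circ E=G$ on $\mathcal K$.
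\end{lemma}

\begin{proof}
For $s\in[0,1]$ put $b_s=(1-s)x+sb$, and define $E_s:\mathcal K\to\mathbb C\times\R$ by
\begin{equation*}
E_s(\varphi,x)=\Big(\big(2+\tfrac12\cos\varphi+\omega(\varphi)b_s(\varphi,x)\big)e^{id\varphi},\ \sin2\varphi\Big).
\end{equation*}
Since $\partial_xb_s>0$, the map $E_s$ is an immersion and is injective on each segment $\{\varphi\}\times[-1,1]$.

Suppose that $E_s(\varphi,x)=E_s(\varphi',x')$ with $\varphi\ne\varphi'$. Then $\varphi-\varphi'$ is a multiple of $2\pi/d$, and it is not $\pi$ because $d$ is odd. So $\sin2\varphi=\sin2\varphi'$ forces $\varphi+\varphi'\equiv\pi/2\pmod\pi$. With $\sigma=|\sin((\varphi-\varphi')/2)|$ we get
\begin{gather*}
|\cos\varphi-\cos\varphi'|=\sqrt2\,\sigma,\qquad\omega(\varphi)=\omega(\varphi'),\\
\sigma\ge\sin(\pi/d)\ge2/d,\qquad2\sigma\ge|\sin(\varphi-\varphi')|=|\cos2\varphi| .
\end{gather*}
Therefore $\omega(\varphi)+\omega(\varphi')\le\sigma/2<\frac12|\cos\varphi-\cos\varphi'|$. As $|b_s|\le1$, the two points are at different distances from the vertical axis, a contradiction. Thus every $E_s$ is an embedding.

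The core of the ribbon $E_0$ has the diagram $\varphi\mapsto(2+\frac12\cos\varphi)e^{id\varphi}$, and the ribbon gives it the blackboard framing. The crossings occur at the pairs $\varphi=\pm j\pi/d$, $j=1,\dots,d-1$. The innermost one closes a simple loop with no other part of the diagram inside, so a Reidemeister move of the first type removes it. The same is then true of the next crossing, and so on. Hence the core is unknotted.

At the $j$-th crossing the strand that moves inwards lies on top if and only if $\sin(2j\pi/d)>0$. So half of the crossings have each sign, and the framing has self-linking number zero. It follows that $E_0$ is isotopic, through embeddings, to the inclusion $\mathcal K\to\R^2\times\{0\}$. Since $S$ is isotopic to the identity, the same holds for $E_1\circ S$. By the isotopy extension theorem, $E_1\circ S$ is the restriction to $\mathcal K\times\{0\}$ of a diffeomorphism of $\R^3$. Let $E$ be the restriction of that diffeomorphism to $D\times\{0\}$.
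\end{proof}

\subsection{Expansion on average}

Let $U=\mathcal K\times[-1,1]$, with coordinates $(\theta,x,z)$, and define
\begin{equation*}
\widehat G(\theta,x,z)=(G(\theta,x),0),\qquad
\psi(\theta,x,z)=\log g_x\big(h(\theta)+\chi(x),x\big).
\end{equation*}
In the rest of this section $C$ denotes constants that do not depend on $d$.

\begin{lemma}\label{lemav}
Let $d$ be large enough, and let $F:U\to U$ be at $C^2$ distance at most $1$ from $\widehat G$. Then for Lebesgue almost every $q\in U$,
\begin{equation*}
\liminf_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\psi(F^j(q))\ge\frac32 .
\end{equation*}
\end{lemma}

\begin{proof}
We lift $F$ to $\R\times[-1,1]^2$. Call a curve $\gamma(t)=(t,\zeta(t))$, $t\in\R$, \emph{admissible} if $|\zeta'|\le d^{-1/2}$ and $|\zeta''|\le d^{-1/2}$. Write $F(\gamma(t))=(T(t),\tilde\zeta(t))$. By \eqref{defG}, for large $d$,
\begin{equation}\label{curves}
T'\ge d/C,\qquad|T''|\le Cd,\qquad|\tilde\zeta'|\le C,\qquad|\tilde\zeta''|\le C .
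\end{equation}
The first two derivatives of $\tilde\zeta\circ T^{-1}$ are therefore $O(1/d)$, and the image of $\gamma$ is again admissible.

We next estimate the mean of $\psi$ over one turn of an admissible curve. Outside $J$ we have $\psi\ge2$ by \eqref{gx}. On $J$, the function $\varphi(t)=h(t)+\chi(x(t))$ has derivative between $1/(2\varepsilon)$ and $2/\varepsilon$, so its range has length at most $4\pi$. Since $\int_0^{4\pi}|\log\cos^22\varphi|\,d\varphi=8\pi\log2$, the positive and negative parts of $\psi$ satisfy
\begin{equation}\label{mean}
\frac1{2\pi}\int\psi^+\circ\gamma\ge2(1-\varepsilon)\ge\frac{19}{10},\qquad
\frac1{2\pi}\int\psi^-\circ\gamma\le\varepsilon(C_0+8\log2)\le\frac1{10}.
\end{equation}
Here the integrals are taken over any interval $[\theta_0+2\pi i,\theta_0+2\pi(i+1)]$, where $\theta_0$ is an endpoint of $J$. We call these intervals \emph{turns}.

Start with a circle $\gamma_0(t)=(t,x_0,z_0)$ and write $F^n\circ\gamma_0=\gamma_n\circ T_n$, with $\gamma_n$ admissible. Then $T_n(t+2\pi)=T_n(t)+2\pi d^n$. Let $\mathcal Q_n$ be the partition of $\T$ into the $d^n$ arcs that $T_n$ maps onto turns. By \eqref{curves}, for $j\le n$ the oscillation of $T_j$ on an element of $\mathcal Q_n$ is at most $2\pi\varrho^{\,n-j}$, where $\varrho=C/d<1$. Also, $|T''/T'|$ is bounded independently of $d$. So $\log T_n'$ oscillates by $O(1/d)$ on each element. For large $d$, the image under $T_n$ of the normalized length of an element thus has density within a factor $11/10$ of the uniform one.

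Put $\xi_n=\psi\circ F^n\circ\gamma_0$, and let $\bar\xi_n$ be its conditional expectation with respect to $\mathcal Q_n$. By \eqref{mean},
\begin{equation*}
\bar\xi_n\ge\frac{10}{11}\cdot\frac{19}{10}-\frac{11}{10}\cdot\frac1{10}>\frac32 .
\end{equation*}
It remains to show that the averages of $\eta_n=\xi_n-\bar\xi_n$ tend to zero almost everywhere. From here on the implicit constants may depend on $d$.

Let $j<n$. On an element of $\mathcal Q_n$ contained in an element of $\mathcal Q_j$, the function $\eta_j$ oscillates by $O(\varrho^{\,n-j})$. The other elements of $\mathcal Q_n$ are mapped by $T_j$ to within $2\pi\varrho^{\,n-j}$ of the endpoints of the turns, so their total length is $O(\varrho^{\,n-j})$. As $\eta_n$ is bounded and has mean zero on every element of $\mathcal Q_n$, we obtain $\int\eta_j\eta_n=O(\varrho^{\,n-j})$. Hence $\int(\sum_{j<n}\eta_j)^2=O(n)$.

By Chebyshev's inequality and the Borel--Cantelli lemma, $\frac1n\sum_{j<n}\eta_j\to0$ almost everywhere along the perfect squares. Since the $\eta_j$ are uniformly bounded, the whole sequence converges. Fubini's theorem in $(x_0,z_0)$ completes the proof.
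\end{proof}

\subsection{The attractors}

We shall use the following theorem of Alves, Bonatti and Viana \cite{ABV}, in the form given in \cite[Theorem A and Section 3]{ADLP}.

\begin{theorem}\label{thabv}
Let $F$ be a $C^2$ diffeomorphism of a compact Riemannian manifold, and let $K$ be a compact set of positive volume with $F(K)\subset K$. Suppose that there is a continuous invariant dominated splitting $E^s\oplus E^{cu}$ over $K$, with $E^s$ uniformly contracted. Suppose also that, for some $c>0$ and almost every $q\in K$,
\begin{equation*}
\limsup_{n\to\infty}\frac1n\sum_{j=1}^n\log\big\|DF^{-1}|E^{cu}(F^j(q))\big\|\le-c .
\end{equation*}
Then almost every point of $K$ lies in the basin of one of finitely many ergodic SRB measures. Their exponents along $E^{cu}$ are positive, and the support of each contains a disc of dimension $\dim E^{cu}$ transverse to $E^s$.
\end{theorem}

\begin{proposition}\label{proatt}
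For $d$ large enough there is an open $C^2$ neighborhood $\mathcal V$ of $\widehat G$ with the following property. Let $f\in\Diff(M)$, let $\Psi:U\to M$ be an embedding, and suppose that $\Psi^{-1}\circ f^N\circ\Psi\in\mathcal V$. Then $\bigcup_{i<N}f^i(\Psi(U))$ contains a 2-D strange attractor of SRB type. Moreover, almost every point of this set lies in the basin of the SRB measure of one of finitely many such attractors.
\end{proposition}

\begin{proof}
We use the norm $\|v\|^2=v_\theta^2/d+v_x^2+v_z^2$. For a unit vector $v=(v_1,v_2)$ tangent to $\mathcal K$,
\begin{equation*}
DG^{-1}v=\Big(\frac{w_1-\chi'w_2}{h'},\,w_2\Big),\qquad\text{where }\ w_1=\frac{v_1}d,\quad w_2=\frac{v_2-g_\varphi w_1}{g_x}.
\end{equation*}
We have $|w_1|\le d^{-1/2}$, $|w_2|\le(1+Cd^{-1/2})/g_x$ and $g_x\le C$. Hence $\|DG^{-1}\|\le(1+Cd^{-1/2})e^{-\psi}$. Fix $d$ so large that Lemma \ref{lemav} applies and $\|DG^{-1}\|\le e^{-\psi+1/4}$.

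The derivative of $\widehat G$ is $DG$ on the plane $v_z=0$ and vanishes on the vertical direction. Let $\mathcal V$ be small and let $F=\Psi^{-1}\circ f^N\circ\Psi\in\mathcal V$. Then $F(U)\subset\operatorname{int}U$. A fixed narrow cone field around the horizontal plane is strictly invariant under $DF$, and on it
\begin{equation}\label{cone}
\|DF\,v\|\ge e^{\psi-1/2}\|v\| .
\end{equation}
There is also a continuous invariant line field $E^s$ on $U$, nearly vertical, which is contracted by a factor as small as we wish.

Choose a continuous plane field inside the cones on $U\setminus\operatorname{int}F(U)$, in such a way that $DF$ sends its values on $\partial U$ to its values on $F(\partial U)$. Spread it by $DF$. As the cones are contracted, the result extends continuously to $\bigcap_nF^n(U)$. We obtain a continuous invariant dominated splitting $E^s\oplus E^{cu}$ on $U$.

By \eqref{cone} and Lemma \ref{lemav}, Theorem \ref{thabv} applies to $f^N$ on $\Psi(U)$ with $c=1$. Let $\mu$ be one of the measures it provides. Put $\nu=\frac1N\sum_{i<N}f^i_*\mu$, and let $\mathcal A$ be the support of $\nu$. The measure $\nu$ is an ergodic SRB measure of $f$, with two positive exponents and one negative exponent.

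The set $\mathcal A$ contains a two-dimensional disc transverse to $E^s$. The local strong stable manifolds of the points of this disc form a continuous family of disjoint arcs. By invariance of domain, their union has nonempty interior. All their points have orbits that approach $\mathcal A$.

Finally, a $\nu$-typical point $z$ has a dense orbit in $\mathcal A$ and two positive exponents. Take a vector $v$ at $z$ whose exponent is larger than some $c>0$. Replace $z$ by the iterate at which $\log\|Df^n(z)v\|-cn$ attains its minimum. Then $\|Df^n(z)\|\ge e^{cn}$ for all $n\ge0$.
\end{proof}

\section{Renormalization scheme. Proof of Theorem \ref{tmaa}}\label{secren}

\subsection{Local and global maps}\label{subloc}

Let $O$ satisfy \eqref{mult}. We say that $f$ is \emph{prepared} at $O$ if, in some smooth coordinates $(y,z)\in\R^2\times\R$ around $O$, the map $f^\tau$ is
\begin{equation*}
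L(y,z)=(\Lambda y,\lambda z).
\end{equation*}
Here either $\Lambda=\diag(\lambda_1,\lambda_2)$ with $|\lambda_1|<|\lambda_2|$, or $\Lambda=\rho R_\phi$, where $R_\phi$ is the rotation by an angle $\phi\notin\pi\mathbb Q$.

Every diffeomorphism with a generalized tangency is a limit of prepared ones with a generalized tangency. Indeed, a small perturbation near $O$ makes the multipliers non-resonant and their argument, in case (F), an irrational multiple of $\pi$. Sternberg's theorem \cite{St} then gives the coordinates. Compact parts of $W^s$, $W^u$, $E^{uu}$ and $E^{cs}$ move only slightly, so a small perturbation near one homoclinic point restores the tangency and its type. By one more such perturbation we may assume that the tangency is quadratic, and that (I) and (II) do not hold simultaneously.

After rescaling the coordinates, $B=\{|y|\le1,\ |z|\le1\}$ is an arbitrarily small box on which $f^\tau=L$. Consider finitely many distinct homoclinic orbits $\Gamma_j$. On each choose points $p_j^-=(y_j^-,0)$ and $p_j^+=(0,z_j^+)=f^{n_j}(p_j^-)$ in the interior of $B$. The \emph{global map} $\Phi_j$ is $f^{n_j}$ restricted to a neighborhood of $p_j^-$.

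Between $p_j^-$ and $p_j^+$ there is a point of $\Gamma_j$ outside $\bigcup_{i<\tau}f^i(B)$. Let $V_j$ be a small ball around it, whose closure is disjoint from this union, from the other balls and from all other points of the orbits considered. By modifying $f$ in the balls $V_j$ we can replace the maps $\Phi_j$, on fixed neighborhoods of the points $p_j^-$, by arbitrary $C^\infty$-close maps. These modifications are independent of each other and $C^\infty$-small, and they do not change $L$.

Suppose that $\Gamma_j$ is an orbit of tangency, and drop the index $j$ for a moment. The derivative of $y\mapsto\pr\Phi(y,0)$ at $y^-$ has rank one. Let $v$ span its kernel and $w$ its image, and complete them to bases $(v,v')$ and $(w,w')$ of $\R^2$. We write displacements from $p^-$ as $x_1v+x_2v'+x_3e_3$, and displacements from $p^+$ as $\xi_1w+\xi_2w'+\xi_3e_3$. Then $\Phi$ becomes a map $\xi=\Phi^0(x)$ of the form
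\begin{equation}\label{global}
\begin{aligned}
\xi_1&=\beta_1x_2+O(|x_3|+|x|^2),\\
\xi_2&=\beta_2x_3+\beta_0x_1^2+O\big(|x|(|x_2|+|x_3|)+|x|^3\big),\\
\xi_3&=\beta_3x_1+O(|x_2|+|x_3|+|x|^2).
\end{aligned}
\end{equation}
Here $\beta_1\beta_2\beta_3\ne0$ because $D\Phi$ is invertible, and the tangency is quadratic precisely when $\beta_0\ne0$. By Taylor's formula, each remainder is a sum of monomials of the indicated kind multiplied by smooth functions. For this reason, all the estimates obtained below by rescaling hold in the $C^\infty$ topology on compact sets.

We now close up a cycle through orbits of tangency $\Gamma_1,\dots,\Gamma_m$, with indices taken modulo $m$. Let $k_1,\dots,k_m$ be large integers. Suppose that $A_j$ and $A_j'$ are linear maps of $\R^2$, close to the identity, such that
\begin{equation}\label{align}
A'_{j+1}\Lambda^{k_j}A_j\,w_j=\mu_jv_{j+1},\qquad
A'_{j+1}\Lambda^{k_j}A_j\,w'_j=\mu'_jv'_{j+1}
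\end{equation}
for some numbers $\mu_j,\mu_j'$. We extend these maps to $\R^3$ by fixing $e_3$. The points
\begin{equation*}
o_j^+=(\Lambda^{-k_j}y^-_{j+1},\,z_j^+),\qquad o^-_{j+1}=L^{k_j}o_j^+=(y^-_{j+1},\,\lambda^{k_j}z_j^+)
\end{equation*}
are close to $p_j^+$ and $p_{j+1}^-$. Given affine maps $\widetilde N_j$ close to the identity, we replace $\Phi_j$ by the nearby map
\begin{equation*}
o_j^-+X\longmapsto o_j^++A_j\Phi_j^0(\widetilde N_jA'_jX).
\end{equation*}
Near $o_j^-$ we take as coordinates $x$ the components of $A'_jX$ in the basis $(v_j,v_j',e_3)$. The new global map followed by $L^{k_j}$ goes from a neighborhood of $o_j^-$ to a neighborhood of $o^-_{j+1}$, and it is exactly
\begin{equation}\label{passage}
x\longmapsto\diag(\mu_j,\mu_j',\lambda^{k_j})\;\Phi_j^0(\widetilde N_jx).
\end{equation}
This is valid whenever $x$ and its image are small, because the intermediate iterates under $L$ then stay in $B$.

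\subsection{A saddle-focus with many tangencies}

\begin{lemma}\label{lemfocus}
Every diffeomorphism with a generalized homoclinic tangency is a limit of diffeomorphisms having a saddle-focus that satisfies \eqref{mult} and has both a homoclinic tangency and a transverse homoclinic orbit.
\end{lemma}

\begin{proof}
We may assume that $f$ is prepared as above. We use a cycle with $m=1$, and first solve \eqref{align} with $A,A'\to I$ as $k\to\infty$.

In case (I) we may take $v=e_2$, $w=e_2+se_1$ and $v'=w'=e_1$. Let $A=I$, and let $A'$ fix $e_1$ and send $e_2+s(\lambda_1/\lambda_2)^ke_1$ to $e_2$. Then $(\mu,\mu')=(\lambda_2^k,\lambda_1^k)$.

In case (II) we may take $w=e_1$, $v=e_1+se_2$ and $v'=w'=e_2$. Let $A'=I$, and let $A$ fix $e_2$ and send $e_1$ to $e_1+s(\lambda_1/\lambda_2)^ke_2$. Then $(\mu,\mu')=(\lambda_1^k,\lambda_2^k)$.

In case (F) we take positively oriented orthonormal bases, and let $k\to\infty$ along a sequence with $R_{k\phi}w\to v$. Let $A'=I$ and let $A$ be a small rotation. Then $\mu=\mu'=\rho^k$.

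In all cases $|\mu|,|\mu'|\to\infty$ and $\Delta=|\lambda^k\mu\mu'|\to0$. Put $x_i=\sigma_iu_i$, where
\begin{equation*}
\sigma_1=\frac1{\beta_0\beta_1\mu\mu'},\qquad\sigma_2=\frac{\sigma_1}{\beta_1\mu},\qquad\sigma_3=\sigma_1^2\sqrt\Delta .
\end{equation*}
For $a\in[-2,-9/5]$, let $\widetilde N$ be the translation by $a\beta_0\sigma_1^2/\beta_2$ in the direction $x_3$. The quantities $\sigma_1$, $\sigma_2/\sigma_1$, $\sigma_1^2/\sigma_2$, $\sigma_3/\sigma_1^2$ and $\lambda^k\sigma_1/\sigma_3$ tend to zero. So, by \eqref{global}, the return map \eqref{passage} becomes a map $F_{k,a}$ that converges, uniformly in $a$, to
\begin{equation*}
(u_1,u_2,u_3)\longmapsto(u_2,\ a+u_1^2,\ 0).
\end{equation*}
This is the member $b=0$ of Tatjer's family. Its square acts on each of $u_1$ and $u_2$ by $q(s)=a+s^2$.

Let $\alpha\in[-1,-9/10]$ be the negative fixed point of $q$. The limit map has multipliers $0$ and $\pm i\sqrt{2|\alpha|}$ at $(\alpha,\alpha,0)$. Hence, for large $k$, the map $F_{k,a}$ has a saddle-focus satisfying \eqref{mult}. Its local unstable manifold is a graph $u_3=\zeta(u_1,u_2)$ over a disc of fixed radius around $(\alpha,\alpha)$. Its local stable manifold is a graph $(u_1,u_2)=\varsigma(u_3)$ over $[-1,1]$. These graphs depend continuously on $a$, and converge in $C^2$ to constants as $k\to\infty$.

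For our values of $a$, the numbers $q(0)$, $q^2(0)=a^2+a\ge1.44$ and $q^3(0)\ge1.44^2-2$ are nonzero. The difference $q^4(0)-\alpha=(q^3(0))^2-\alpha^2$ is positive at $a=-2$ and negative at $a=-9/5$.

The decreasing inverse branch $\iota(s)=-\sqrt{s-a}$ maps $(a,1]$ into $(a,0)$. It has no orbit of period two, because the two points of period two of $q$ have product $a+1<0$. So its orbits converge to $\alpha$. Fix $i$ so large that, for every $a$, the points $(s_0,\alpha)$ and $(s_1,\alpha)$ lie in the interior of the above disc, where $s_0=\iota^i(0)$ and $s_1=\iota^i(-\alpha)$. Define
\begin{equation*}
\Xi(u_1,u_2)=(\bar u_1,\bar u_2)-\varsigma(\bar u_3),\qquad\text{where }\ \bar u=F_{k,a}^{2(i+4)}\big(u_1,u_2,\zeta(u_1,u_2)\big).
\end{equation*}
The zeros of $\Xi$ other than the fixed point are homoclinic points, and they are transverse exactly when $D\Xi$ is invertible. The map $\Xi$ is $C^2$-close to $(q^{i+4}(u_1)-\alpha,\ q^{i+4}(u_2)-\alpha)$.

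The latter map has a nondegenerate zero at $(s_1,\alpha)$, which gives a transverse homoclinic orbit for every $a$. Near $(s_0,\alpha)$, the equation $\Xi_2=0$ defines a curve parametrized by $u_1$. Since $s_0$ is a nondegenerate critical point of $q^{i+4}$, the restriction of $\Xi_1$ to this curve has a unique critical point near $s_0$. The critical value is continuous in $a$ and close to $q^4(0)-\alpha$. So it vanishes for some $a$, and for this $a$ we have a homoclinic tangency.
\end{proof}

Secondary tangencies of the kind produced next are classical, see \cite{GTS2} and \cite{MT}. We include the short argument that is available for a saddle-focus.

\begin{lemma}\label{lemmany}
Let $f$ have a generalized homoclinic tangency and let $m\ge1$. Then $f$ is a limit of diffeomorphisms that are prepared at a saddle-focus satisfying \eqref{mult} and having $m$ distinct orbits of quadratic homoclinic tangency.
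\end{lemma}

\begin{proof}
By Lemma \ref{lemfocus} and Subsection \ref{subloc}, we may assume that $f$ is prepared at a saddle-focus with a transverse homoclinic orbit $\Gamma_0$ and with orbits of quadratic tangency $\Gamma_1,\dots,\Gamma_l$, where $l\ge1$. It suffices to add one more tangency by an arbitrarily small perturbation in $V_0$. Such a perturbation keeps $\Gamma_1,\dots,\Gamma_l$ and a transverse homoclinic orbit.

Near $p_0^-$ the curve $\Phi_0^{-1}(W^s_{loc})$ is a graph $y=\eta(z)$ with $\eta(0)=y_0^-$. Take $(w_1,w_1')$ orthonormal, and let $k\to\infty$ along a sequence with $R_{-k\phi}\,y_0^-\to|y_0^-|w_1$. Fix a small $\epsilon>0$. By composing $\Phi_0$ with a translation, we move the curve to $y=\eta(z)+sR_{k\phi}w_1'$, where $|s|\le\epsilon$. Its preimage under $L^k$ contains the arc
\begin{equation*}
y=\rho^{-k}\big(R_{-k\phi}\,\eta(\lambda^kz)+sw_1'\big),\qquad z\text{ near }z_1^+ .
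\end{equation*}
In the coordinates $\xi$ at $p_1^+$, this arc is a graph over $\xi_3$ with $\xi_1=O(\rho^{-k})$ and $\xi_2=\rho^{-k}(s+o(1))$. Its first two derivatives are $o(\rho^{-k})$.

By \eqref{global}, the surface $\Phi_1(W^u_{loc})$ is a graph $\xi_2=\Upsilon(\xi_1,\xi_3)$. The function $\Upsilon$ vanishes at the origin together with its gradient, and $\partial^2\Upsilon/\partial\xi_3^2\neq0$ there. So the restriction of $\xi_2-\Upsilon$ to the arc has a unique critical point near $0$. This point is nondegenerate and lies at $\xi_3=O(\rho^{-k})$, and the critical value is $\rho^{-k}(s+o(1))$. For large $k$, this value vanishes for some $|s|<\epsilon$. The result is a quadratic homoclinic tangency. Its orbit visits $V_0$, so it differs from $\Gamma_1,\dots,\Gamma_l$.
\end{proof}

\subsection{Compositions of quadratic maps}

Consider the following maps of $\R^3$:
\begin{equation*}
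\Pi(u)=(u_2,u_3,u_1),\qquad Q_c(u)=(u_1,u_2,u_3+cu_1^2),\qquad P(u)=(u_1,u_2,0).
\end{equation*}
Let $\mathcal G$ be the group generated by $Q_1$ and the affine maps of determinant one. For $c\ne0$, the map $Q_c$ is conjugate to $Q_1$ by $\diag(1,1/c,c)$. Let $\mathcal T$ be the group of affine maps whose linear part is lower triangular with ones on the diagonal.

\begin{lemma}\label{lemword}
There is $\nu\ge3$ such that every affine map of determinant one is a composition of exactly $\nu$ maps of the form $\Pi\circ N$ with $N\in\mathcal T$.
\end{lemma}

\begin{proof}
By Gaussian elimination, such a map is a product of a translation and a bounded number of elementary matrices $I+tE_{il}$ with $i\ne l$. By inserting copies of the identity we may fix this number. Each of the factors is conjugate to an element of $\mathcal T$ by a power of $\Pi$. Since $\Pi^3=I$, we have
\begin{equation*}
\Pi N_3\,\Pi N_2\,\Pi N_1=(\Pi N_3\Pi^{-1})(\Pi^2N_2\Pi^{-2})N_1 .
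\end{equation*}
So each factor is a composition of three maps of the required form.
\end{proof}

The next lemma is a real version of the argument of \cite{AL}, see also \cite{Tu}. The commutator in its proof is due to Derksen, see \cite{Es}.

\begin{lemma}\label{lemdense}
Every embedding $E:D\to\R^3$ is a $C^\infty$ limit of maps $y\mapsto H(y,0)$ with $H\in\mathcal G$.
\end{lemma}

\begin{proof}
We first show that $\mathcal G$ contains every shear $u\mapsto u+c\,\ell(u)^jV$, where $j\ge0$, $\ell$ is a linear form and $\ell(V)=0$. Any two such pairs $(\ell,V)$ with nonzero entries are equivalent under $SL_3(\R)$, so for each $j$ it suffices to treat one pair. The cases $j\le2$ are clear. As $4u_1u_2=(u_1+u_2)^2-(u_1-u_2)^2$, the map $R(u)=(u_1,u_2,u_3+u_1u_2)$ belongs to $\mathcal G$. If $Y(u)=(u_1,u_2+cu_1^j,u_3)$, then
\begin{equation*}
R^{-1}Y^{-1}RY(u)=(u_1,u_2,u_3+cu_1^{j+1}).
\end{equation*}
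The claim follows by induction on $j$.

Extend $E$ along its normal lines to an orientation-preserving embedding of a thin cylinder $Z=D\times[-\epsilon,\epsilon]$. After reparametrizing these lines, the extension $\bar E$ preserves volume. Composing with an affine map of determinant one, we may assume that $\bar E(0)=0$ and $D\bar E(0)=I$. The maps $\bar E_t(u)=\bar E(tu)/t$, $0\le t\le1$, then form a smooth isotopy of volume-preserving embeddings of $Z$ from the identity to $\bar E$.

The velocity field of this isotopy is divergence-free on $\bar E_t(Z)$. By the Poincar\'e lemma, applied on $Z$, it equals $\operatorname{curl}W_t$ with $W_t(u)$ smooth in $(t,u)$. Extend $W_t$ to $\R^3$ and approximate it, with any given number of derivatives on a large ball, by a field that is polynomial in $(t,u)$. This changes the time-one map on $Z$ as little as we wish.

Polynomials in $u$ are spanned by powers of linear forms, and
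\begin{equation*}
\operatorname{curl}(\ell^jV)=j\,\ell^{j-1}\,\nabla\ell\times V,\qquad\ell(\nabla\ell\times V)=0 .
\end{equation*}
So the approximating velocity field is a finite sum of fields whose flows are shears, with coefficients depending on $t$. By the Lie--Trotter product formula, its time-one map is a $C^\infty$ limit on $Z$ of compositions of shears.
\end{proof}

\subsection{The rescaling along a cycle of tangencies}

\begin{proposition}\label{proren}
For every $H\in\mathcal G$ there is $m$ with the following property. Let $f$ be prepared at a saddle-focus satisfying \eqref{mult}, and let $\Gamma_1,\dots,\Gamma_m$ be distinct orbits of quadratic homoclinic tangency of this point. Then the restriction of $P\circ H$ to any compact domain is a limit return map of $f$. It is obtained by perturbations supported in $V_1\cup\dots\cup V_m$, as the return map along the cycle $\Gamma_1,\dots,\Gamma_m$.
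\end{proposition}

\begin{proof}
Write $H$ as a composition of $n+1$ affine maps of determinant one alternating with $n$ copies of $Q_1$. Let $m=(n+1)\nu+n$, with $\nu$ as in Lemma \ref{lemword}. We call an index $j\in\{1,\dots,m\}$ \emph{quadratic} if it is a multiple of $\nu+1$, and \emph{linear} otherwise. The indices $1$ and $m$ are linear.

Take all the bases $(v_j,v_j')$ and $(w_j,w_j')$ orthonormal and positively oriented, and fix a small $\epsilon>0$. We only use values of $k_j$ for which $R_{k_j\phi+\theta_j}w_j=v_{j+1}$ with $|\theta_j|\le\epsilon$. As $\phi/\pi$ is irrational, these values form a set with bounded gaps. Then \eqref{align} holds with $A_j=R_{\theta_j}$, $A_j'=I$ and $\mu_j=\mu_j'=\rho^{k_j}$. All our choices will depend on a large number $K$. The limits and the symbols $O(\cdot)$ refer to $K\to\infty$ with $\epsilon$ and $m$ fixed.

\medskip
\emph{Step 1: one passage.} Starting from a diagonal matrix $\Sigma_1$, we define $\Sigma_2,\dots,\Sigma_{m+1}$ as follows. If $\Sigma_j=\diag(\sigma_1,\sigma_2,\sigma_3)$ and the $\beta_i$ are the coefficients of $\Phi_j^0$ in \eqref{global}, then
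\begin{equation}\label{scales}
\Sigma_{j+1}=\diag\big(\rho^{k_j}\beta_1\sigma_2,\ \rho^{k_j}\beta_2\sigma_3,\ \lambda^{k_j}\beta_3\sigma_1\big).
\end{equation}
Put $c_j=\beta_0\sigma_1^2/(\beta_2\sigma_3)$, and suppose that
\begin{equation}\label{order}
\sigma_1\to0,\qquad\sigma_2/\sigma_1\to0,\qquad\sigma_3/\sigma_2\to0,\qquad c_j=O(1).
\end{equation}
For a fixed $N_j\in\mathcal T$, the map $\widetilde N_j=\Sigma_jN_j\Sigma_j^{-1}$ then tends to the identity, so it may be used in \eqref{passage}.

Write $x=\Sigma_ju$ at the start of this passage and $x=\Sigma_{j+1}u$ at its end. The remainders in the three lines of \eqref{global} contribute terms of sizes
\begin{equation*}
\frac{|\sigma_3|+\sigma_1^2}{|\sigma_2|},\qquad
\frac{|\sigma_1\sigma_2|+|\sigma_1|^3}{|\sigma_3|},\qquad
\frac{|\sigma_2|+\sigma_1^2}{|\sigma_1|}.
\end{equation*}
All of them tend to zero by \eqref{order}. Hence the passage becomes
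\begin{equation}\label{henon}
\Pi\circ Q_{c_j}\circ N_j+o(1).
\end{equation}

\medskip
\emph{Step 2: the passage times.} Let $\gamma_u=\log\rho$ and $\gamma_s=-\log|\lambda|$. By \eqref{mult} we have $\gamma_s>2\gamma_u$. Denote by $s^j=(s_1^j,s_2^j,s_3^j)$ the vector of the numbers $-\log|\sigma_i|$ for $\Sigma_j$. Then \eqref{scales} reads
\begin{equation}\label{recur}
s^{j+1}=\big(s_2^j-\gamma_uk_j,\ \ s_3^j-\gamma_uk_j,\ \ s_1^j+\gamma_sk_j\big)+O(1).
\end{equation}
Put $\Delta_j=2s_1^j-s_3^j$, so that $|c_j|$ is comparable to $e^{-\Delta_j}$. By \eqref{recur},
\begin{equation}\label{delta}
\Delta_{j+1}=2s_2^j-s_1^j-(\gamma_s+2\gamma_u)k_j+O(1).
\end{equation}

The recursion \eqref{recur}, without its error term, has a self-similar solution. To find it, note that the function $(2\kappa-1)(1+\kappa)/(2-\kappa^2)$ goes from $2$ to $\infty$ on $(1,\sqrt2)$. Choose $\kappa$ in this interval at which it equals $\gamma_s/\gamma_u$, and put
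\begin{equation*}
t=\frac{2+\kappa}{1+\kappa}\in(1,2),\qquad\vartheta=\frac{2\kappa-1}{\gamma_s}>0 .
\end{equation*}
Then $\gamma_u\vartheta=(2-\kappa^2)/(1+\kappa)$, and therefore
\begin{equation}\label{self}
(t-\gamma_u\vartheta,\ \ 2-\gamma_u\vartheta,\ \ 1+\gamma_s\vartheta)=\kappa\,(1,t,2).
\end{equation}

We start with $s^1=(K,\,tK,\,2K-\sqrt K)$, so that $\Delta_1=\sqrt K$. For $j=1,\dots,m-2$ we use \eqref{delta} to choose $k_j$. We require $\Delta_{j+1}=O(1)$ if $j+1$ is quadratic, and $\Delta_{j+1}=\sqrt K+O(1)$ if $j+1$ is linear. This is possible because the allowed values of $k_j$ have bounded gaps. From \eqref{recur}, \eqref{delta} and \eqref{self} we get by induction
\begin{equation*}
k_j=\kappa^{j-1}\vartheta K+O(\sqrt K),\qquad s^{j+1}=\kappa^jK\,(1,t,2)+O(\sqrt K).
\end{equation*}
In particular, \eqref{order} holds for all $j\le m-1$.

The last two passage times serve to return to the initial horizontal scales. By \eqref{recur},
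\begin{equation*}
s_3^m-s_2^m=s_1^{m-1}-s_3^{m-1}+(\gamma_s+\gamma_u)k_{m-1}+O(1).
\end{equation*}
Choose $k_{m-1}$ so that
\begin{equation}\label{last}
s_3^m-s_2^m=(t-1)K+O(1).
\end{equation}
Clearly $k_{m-1}\to\infty$. The self-similar value $\kappa^{m-2}\vartheta K$ would have given
\begin{equation*}
s_3^m-s_2^m=\kappa^{m-1}(2-t)K+O(\sqrt K)=\kappa^m(t-1)K+O(\sqrt K),
\end{equation*}
which exceeds \eqref{last} by a positive multiple of $K$. So $k_{m-1}$ is smaller than the self-similar value by a positive multiple of $K$, up to $O(\sqrt K)$. It follows from \eqref{delta} and \eqref{recur} that $\Delta_m\to+\infty$ and $s_1^m-K\to+\infty$. Moreover, $s_2^m-s_1^m=s_3^{m-1}-s_2^{m-1}+O(1)\to+\infty$. Together with \eqref{last}, this shows that \eqref{order} holds for $j=m$, with $c_m\to0$.

Finally, choose $k_m$ so that $s_1^{m+1}=K+O(1)$. Since $s_2^m-K\to\infty$, we have $k_m\to\infty$. By \eqref{last} and \eqref{recur}, $s_2^{m+1}=tK+O(1)$. At each step the sum of the three components of $s^j$ increases by $(\gamma_s-2\gamma_u)k_j+O(1)$. Hence $s_3^{m+1}-s_3^1\to+\infty$.

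\medskip
\emph{Step 3: the return map.} None of the choices in Step 2 involves the maps $N_j$. Along a subsequence of values of $K$,
\begin{equation*}
\Sigma_1^{-1}\Sigma_{m+1}\to\diag(r_1,r_2,0)\ \text{ with }r_1r_2\ne0,\qquad c_j\to c_j^* .
\end{equation*}
Here $c_j^*\ne0$ for quadratic $j$ and $c_j^*=0$ for linear $j$. By \eqref{henon}, the return map along the whole cycle, in the coordinates $u=\Sigma_1^{-1}x$ near $o_1^-$, converges on compact sets to
\begin{equation}\label{limit}
\diag(r_1,r_2,0)\circ(\Pi\,Q_{c_m^*}N_m)\circ\dots\circ(\Pi\,Q_{c_1^*}N_1).
\end{equation}

It remains to choose the $N_j$. For quadratic $j$ take $N_j=I$. Then the $j$-th factor equals $Q_1$ up to composition on both sides with linear maps of determinant one. By Lemma \ref{lemword}, each of the $n+1$ blocks of $\nu$ consecutive linear indices can be made equal to any affine map of determinant one. So we can arrange that the composition of the $m$ factors is $\diag(r_1^{-1},r_2^{-1},r_1r_2)\circ H$. Then \eqref{limit} is $P\circ H$.

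The global maps have been changed by rotations of angle at most $\epsilon$ and by affine maps that tend to the identity. As $\epsilon$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmaa}]
The condition is necessary, because the restrictions of $\Psi_i^{-1}\circ f_i^{N_i}\circ\Psi_i$ to $D\times\{0\}$ are embeddings.

For the converse, note that by a diagonal argument the property of being a limit return map of $f$ is preserved under limits, both of the map and of $f$. By Lemma \ref{lemdense}, it is therefore enough to treat $G(y)=\pr H(y,0)$ with $H\in\mathcal G$. By Lemma \ref{lemmany} and Proposition \ref{proren}, $P\circ H$ is a limit return map of $f$. Conjugating by $\diag(1,1,\epsilon)$, we see that $(y,z)\mapsto P(H(y,\epsilon z))$ is one too. Letting $\epsilon\to0$ we obtain $(y,z)\mapsto(G(y),0)$.
\end{proof}

\section{Proofs of Theorems \ref{tmab} and \ref{tmac}}\label{secfin}

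\begin{proof}[Proof of Theorem \ref{tmab}]
Fix the map $G$ of \eqref{defG} and the neighborhood $\mathcal V$ of Proposition \ref{proatt}. By Lemmas \ref{lemrib} and \ref{lemdense}, there are $H\in\mathcal G$ and $\epsilon>0$ such that the restriction of $(y,z)\mapsto P(H(y,\epsilon z))$ to $U$ belongs to $\mathcal V$. Let $m$ be the number that Proposition \ref{proren} assigns to $H$.

By Lemma \ref{lemmany}, an arbitrarily small perturbation of $f$ is prepared at a saddle-focus with $nm$ orbits of quadratic tangency. Split these orbits into $n$ groups of $m$, and apply Proposition \ref{proren} to each group. The perturbations have disjoint supports, and the cycle of one group does not meet the balls $V_j$ of the others. We obtain $\tilde f$ arbitrarily close to $f$, integers $N_l$ and embeddings $\Psi_l:U\to M$ such that
\begin{equation*}
\Psi_l^{-1}\circ\tilde f^{N_l}\circ\Psi_l\in\mathcal V,\qquad l=1,\dots,n .
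\end{equation*}
The compact sets $U_l=\bigcup_{i<N_l}\tilde f^i(\Psi_l(U))$ are forward invariant. Every orbit in $U_l$ visits the balls $V_j$ of the $l$-th group, and no orbit in $U_l$ visits the other balls. So these sets are pairwise disjoint.

Membership in $\mathcal V$ and disjointness both persist under $C^2$-small perturbations of $\tilde f$. By Proposition \ref{proatt}, $\tilde f\in\mathcal U_n$. The orbits produced in Lemma \ref{lemfocus}, Lemma \ref{lemmany} and Proposition \ref{proren} lie in arbitrarily small neighborhoods of the closures of the homoclinic orbits used to build them. This gives the claim on the location of the attractors and proves i).

For ii) we use Newhouse's theorem in higher dimensions, due in this form to Gonchenko, Turaev and Shilnikov \cite{GTS1} (see also \cite{LLST} and \cite{MT}). It states that if a saddle has a homoclinic tangency, then arbitrarily $C^\infty$-close to the diffeomorphism there is an open set in which the diffeomorphisms with a homoclinic tangency of the continuation of that saddle are dense.

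Apply it to the saddle-foci given by Lemma \ref{lemfocus}. Their continuations are again saddle-foci satisfying \eqref{mult}, so all the tangencies obtained are of type (F). By i), the resulting open sets are contained in
\begin{equation}\label{defN}
\mathcal N=\operatorname{int}\bigcap_{n\ge1}\overline{\mathcal U_n}.
\end{equation}
Hence $f\in\overline{\mathcal N}$. Each $\mathcal U_n\cap\mathcal N$ is open and dense in $\mathcal N$, and a diffeomorphism in all of these sets has infinitely many 2-D strange attractors of SRB type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmac}]
Let $\mathcal X$ range over the open sets $\mathcal N,\mathcal U_1,\mathcal U_2,\dots$, with $\mathcal N$ as in \eqref{defN}. Let $V$ range over a countable basis of open sets of the parameter ball. The set $\mathcal O(\mathcal X,V)$ of families such that $f_a\in\mathcal X$ for some $a\in V$ is open, so its boundary is closed and nowhere dense. The families that lie in none of these boundaries form a residual set $\mathcal R$.

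Let $\{f_a\}\in\mathcal R$, and suppose that $f_{a_1}\in\overline{\mathcal X}$ and $a_1\in V$. Take $g_i\in\mathcal X$ with $g_i\to f_{a_1}$. The families $\{g_i\circ f_{a_1}^{-1}\circ f_a\}$ belong to $\mathcal O(\mathcal X,V)$ and converge to $\{f_a\}$. Since $\{f_a\}$ is not in the boundary of this set, it belongs to it. Therefore
\begin{equation}\label{closure}
f_{a_1}\in\overline{\mathcal X}\quad\Longrightarrow\quad a_1\in\overline{\{a:\ f_a\in\mathcal X\}}.
\end{equation}

Put $\mathcal P=\{a:\ f_a\in\mathcal N\}$. If $f_{a_0}$ has a generalized homoclinic tangency, then $a_0\in\overline{\mathcal P}$ by Theorem \ref{tmab} and \eqref{closure}. Applying \eqref{closure} with $\mathcal X=\mathcal U_n$ at every $a_1\in\mathcal P$, we see that the open set $\{a\in\mathcal P:\ f_a\in\mathcal U_n\}$ is dense in $\mathcal P$. This proves i), and ii) follows by intersecting these sets over $n$.
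\end{proof}

\end{document}
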